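\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\mb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\mathop{{\rm Re}}\nolimits}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark$:$\/} }{\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic behavior of quantum walks in ergodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sunada and Tate found the exponential decay rate of a homogeneous quantum walk on the line beyond its `wall'. We extend this result to coins forming a stationary ergodic sequence. The rate function is a maximin value of the Lyapunov exponent over loops in the unit disc. It always gives the exact decay of the largest probability observed at a site up to time $n$, and it locates the wall. When the maximin is attained inside the disc, we obtain an asymptotic formula with its prefactor. At a fixed time, we determine the exact tail exponents for periodic and Fibonacci coins, and prove a full quenched large deviation principle for independent coins with a positive H\"older continuous Lyapunov exponent. The rate function can be non-convex even for periodic coins.
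\end{abstract}
\maketitle

\section{Introduction}

Consider a quantum walk on $\mb{Z}$ with a constant coin whose diagonal entries have modulus $|a|\in(0,1)$. The probability $p_n(y)$ of finding the particle at $y$ at time $n$ oscillates for $|y/n|<|a|$, has an Airy profile at the `wall' $|y/n|=|a|$, and is exponentially small in the `hidden' region beyond it. Sunada and Tate \cite{ST} proved asymptotic formulae in these three regimes; see \cite{CIR} for earlier work on the Hadamard walk. For $y=n\xi+O(1)$ with $n+y$ even and $|a|<|\xi|<1$, their Theorem 1.4 has the form
\begin{equation}\label{ST}
p_n(y)=n^{-1}e^{-nH_Q(y/n)}\big(G(\xi)+O(1/n)\big),
\end{equation}
where $H_Q$ is an explicit convex function.

For constant coins, Kuyanov, Drmota, Skopenkov and Ustinov \cite{KDSU} have now obtained formulae which are uniform in the whole space-time plane. For other walks, the tail estimates known to us are upper bounds. Cedzich, Joye, Werner and Werner \cite{CJWW} bound the tails of any translation invariant walk, and hence of any periodic one, by means of a Legendre transform. Velocity and tail bounds for periodic and electric walks are given in \cite{AJO}, \cite{ACS}, and dynamical localization for independent coins is proved in \cite{JM}, \cite{ASW}. In this paper we determine the exact rate, with matching lower bounds, for walks with position dependent coins.

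Let
\[
A_x=\begin{pmatrix}a_x&b_x\\ c_x&d_x\end{pmatrix}\in U(2)\qquad(x\in\mb{Z})
\]
be a stationary ergodic sequence. A periodic sequence is included by choosing its origin at random. Our only standing assumption is
\[
0<\ell:=-\E\log|a_0|<\infty ,
\]
which for a constant coin means $ab\ne0$. The walk is the unitary operator on $\ell^2(\mb{Z},\mb{C}^2)$ given by
\[
(Uf)(x)=A_x\binom{f(x+1)_1}{f(x-1)_2},
\]
where the subscripts denote components in the standard basis $e_1,e_2$. Fix a unit vector $\varphi\in\mb{C}^2$ and put
\[
\psi_n=U^n(\delta_0\otimes\varphi),\qquad p_n(y)=\|\psi_n(y)\|^2,\qquad P_n(J)=\sum_{y/n\in J}p_n(y).
\]
The transfer matrices and the Lyapunov exponent are
\[
M_x(w)=\frac1{d_x}\begin{pmatrix}w\det A_x&b_x\\-wc_x&1\end{pmatrix},\qquad
L(w)=\lim_{y\to\infty}\frac1y\,\E\log\|M_1(w)\cdots M_y(w)\|.
\]
The function $L$ is harmonic and non-negative in the open unit disc $\D$. By a {\it loop} we mean a closed piecewise smooth curve in $\D\setminus\{0\}$ with winding number one about $0$. Our rate function is
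\begin{equation}\label{rate}
H(\xi)=\sup_{\text{loops }\Gamma}\ \min_{w\in\Gamma}\big\{2|\xi|L(w)+(1-|\xi|)\log|w|\big\}\qquad(|\xi|\le1).
\end{equation}
The results are stated for $\xi>0$. Their mirror images hold for $\xi<0$ with the same function $H$ (Lemma \ref{lyap}).

\begin{thm}\label{general}
The function $H$ is continuous, vanishes on $[0,v]$, and increases strictly on $[v,1]$ to $H(1)=2\ell$. The wall $v\in[0,1)$ is given by
\begin{equation}\label{wall}
\frac1v=1+2\liminf_{|w|\uparrow1}\frac{L(w)}{1-|w|}.
\end{equation}
Almost surely, for every $\xi\in(0,1)$ and all integers $y_n$ with $y_n/n\to\xi$,
\begin{equation}\label{maxAF}
\lim_{n\to\infty}\frac1n\log\max_{j\le n}p_j(y_n)
=\lim_{n\to\infty}\frac1n\log\sum_{j\le n}\sum_{y\ge\xi n}p_j(y)=-H(\xi).
\end{equation}
\end{thm}

We next extend \eqref{ST}. For $0<\xi<1$, let $\Omega$ be the component containing $0$ of the subset of $\D$ where the expression in braces in \eqref{rate} is less than $H(\xi)$. We call $\xi$ {\it hidden} if $\ol\Omega\subset\D$. In that case the expression has finitely many critical points $w_1,\dots,w_m$ on $\partial\Omega$, with $m\ge1$, and we call them the {\it saddles}. They are non-degenerate for all but countably many hidden $\xi$ (Section \ref{rateS}).

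Let $f_x:\D\to\ol\D$ be the holomorphic functions determined by the Schur recursion
\begin{equation}\label{schur}
\binom{f_x}{1}=\tau_xM_x\binom{f_{x+1}}{1},\qquad \tau_x(w)=\frac{d_x}{1-wc_xf_{x+1}(w)},
\end{equation}
and set
\[
T_y=\tau_1\cdots\tau_y,\qquad V_y=\binom{f_y}{\tau_y},\qquad g(w)=\sum_{k\ge0}\psi_{2k}(0)_2\,w^k .
\]

\begin{thm}\label{hidden}
The following holds almost surely. Let $\xi$ be hidden with non-degenerate saddles, and let $y=y_n$ be integers such that $y/n\to\xi$ and $k=(n-y)/2\in\mb{Z}$. Then, for large $n$, the function $T_{y-1}(w)w^{-k}$ has exactly one critical point $w_{j,n}$ near each $w_j$, this point tends to $w_j$, and
\begin{equation}\label{ampAF}
\psi_n(y)=\sum_{j=1}^m\frac{T_{y-1}(w_{j,n})\,w_{j,n}^{-k}}{\sqrt{2\pi\sigma_{j,n}}}
\Big(g(w_{j,n})V_y(w_{j,n})+O(1/n)\Big)
\end{equation}
for suitable branches of the square roots. Here $\sigma_{j,n}=(w\partial_w)^2\log T_{y-1}(w_{j,n})$, the ratio $\sigma_{j,n}/n$ has a non-zero limit, $1\le\|V_y(w_{j,n})\|\le C$, and
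\[
|T_{y-1}(w_{j,n})w_{j,n}^{-k}|^2=e^{-nH(\xi)+o(n)}.
\]
\end{thm}

Several saddles may interfere in \eqref{ampAF}. This does not affect the rate for intervals.

\begin{cor}\label{local}
Almost surely, for every hidden $\xi$,
\[
\lim_{\ve\downarrow0}\liminf_{n\to\infty}\frac1n\log P_n([\xi-\ve,\xi+\ve])=-H(\xi),
\]
and the same is true with $\limsup$.
\end{cor}

To treat every $\xi$ at a fixed time, we use the density of states $N$. It is the probability measure on the unit circle defined by
\[
\int\phi\,dN=\frac12\,\E\sum_{i=1}^2\langle\phi(U^{-2})(\delta_0\otimes e_i),\delta_0\otimes e_i\rangle .
\]
We consider two classes of environments.
\begin{itemize}
\item[(Z)] $L$ vanishes on the support of $N$.
\item[(R)] The coins are independent, and $L$ is positive and H\"older continuous on the unit circle.
\end{itemize}
All periodic environments satisfy (Z), by Floquet theory. So do $SU(2)$ coins arranged along the Fibonacci subshift, or any subshift with Boshernitzan's property \cite{DL}. By the theorems of Furstenberg \cite{Fu} and Le Page \cite{LP}, independent coins satisfy (R) if $|a_0|$ is bounded below and, for each $|w|=1$, the support of $M_0(w)$ generates a non-compact strongly irreducible group. The law of the coins need not have a density. These facts supply examples and are not used in the proof of the next theorem.

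\begin{thm}\label{ldp}
Assume {\rm(Z)} or {\rm(R)}. Then, almost surely,
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1n\log P_n([\xi,1])=-H(\xi)\qquad(0<\xi<1).
\end{equation}
Under {\rm(Z)}, every $\xi\in(v,1)$ is hidden. Under {\rm(R)}, we have $v=0$, and almost surely $P_n$ satisfies the large deviation principle on $[-1,1]$ with rate function $H$.
\end{thm}

For a constant coin in $SU(2)$, the equation for a critical point gives $(1+w)^2/4w=(|a|^2-\xi^2)/(1-\xi^2)$. This has no root in $\D$ for $\xi\le|a|$. For $\xi>|a|$ its only root in $\D$ is $-D^{-2}$, and there $L=\log(r/D)$, where
\[
D=\frac{|b|+\sqrt{\xi^2-|a|^2}}{\sqrt{1-\xi^2}},\qquad r=\frac{|b|\xi+\sqrt{\xi^2-|a|^2}}{|a|\sqrt{1-\xi^2}} .
\]
Hence $v=|a|$ and $H=2\xi\log r-2\log D=H_Q$ beyond the wall, and \eqref{ampAF} reduces to \eqref{ST}.

At the other extreme, suppose that the law of the environment is unchanged when all coins are multiplied by a common phase. Then $N$ is uniform, $L=\ell$ on $\ol\D$ by \eqref{thouless} below, and $H(\xi)=2\ell|\xi|$. In particular, independent Haar distributed coins satisfy (R), with $H(\xi)=|\xi|$.

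Unlike $H_Q$, the function $H$ need not be convex.

\begin{prop}\label{nonconvex}
There is a sequence of $SU(2)$ coins of period $7$ for which $H$ is not convex on $(v,1)$.
\end{prop}

Since a Legendre transform is convex, the bound of \cite{CJWW} is not optimal for this walk.

\begin{rem}
Ergodicity alone does not imply \eqref{tail}, so the earlier times cannot be dropped from \eqref{maxAF}. Take $A_x=e^{i(\theta+2\pi\omega x)}A$, with $\theta$ uniform and $A\in SU(2)$ fixed, so that $H(\xi)=2\ell|\xi|$. If $\omega=p/q$ is reduced, $q$ is odd and $\theta=0$, the revival theorem of \cite{CR} states that $\|U^{2q}+1\|=2|a|^q$. Now let $\omega$ be irrational and within $e^{-q^2}$ of infinitely many such fractions. Then $1-p_n(0)=O(e^{-\ell n})$ along $n=2q$, and \eqref{tail} fails for $\xi<1/2$.
\end{rem}

We do not extend the oscillatory and Airy formulae of \cite{ST}, and we leave \eqref{tail} open for independent coins outside (R).

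Let us describe the method and the plan of the paper. The Fourier transform in space is unavailable, so we use the generating function in time (Section \ref{genS}). The Schur recursion and the Thouless formula used there are classical; see \cite{Si}, \cite{CGMV}, \cite{ASW}. Similar products of generating functions underlie the large deviations of classical walks in random environment \cite{CGZ}, and contour integrals of the resolvent are a standard source of upper bounds \cite{DT}. Selecting saddles by a minimax over contours is known for rational generating functions \cite{DHP}; see also \cite{BP}.

The new difficulty is that $L$ may be very irregular on the unit circle, and the optimal loops may run into that circle. In Section \ref{rateS} we show that $H(\xi)/\xi$ is constant on any interval where this happens. This leads to Theorems \ref{general}, \ref{hidden} and Corollary \ref{local} in Section \ref{hiddenS}. In Section \ref{zeroS} we restrict the points of the circle that can be reached, which settles the case (Z). In the case (R) there may be no saddle at all, and Section \ref{iidS} obtains the lower bound from a spectral formula for the tail probability. Proposition \ref{nonconvex} is proved in Section \ref{exS}. For standard potential theory we refer to \cite{Ra}.

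\section{The generating function}\label{genS}

This section expresses the amplitudes through $T_y$, and relates $T_y$ to $L$.

\begin{lem}\label{gen}
The functions $f_x$ exist, and $f_x$ is a fixed measurable function of $A_x,A_{x+1},\dots$. For $w\in\D$ and $y\ge1$ we have $1\le\|V_y(w)\|\le2/(1-|w|)$ and
\begin{equation}\label{GF}
\sum_{k\ge0}\psi_{y+2k}(y)w^k=g(w)T_{y-1}(w)V_y(w).
\end{equation}
The second component of the right side is $gT_y$. Moreover $|g(w)|\le1/(1-|w|)$, and almost surely $g\not\equiv0$.
\end{lem}

\begin{proof}
Let $W_x$ be the compression of $U$ to the sites $\ge x$. For $0<|z|<1$ and $w=z^2$, put $G^x=z(1-zW_x)^{-1}(\delta_x\otimes A_xe_2)$. By parity, $G^x(x)_1=zf_x(w)$ with $f_x$ holomorphic. Since the coins are unitary,
\[
\|G^x\|^2=|z|^2\big(\|G^x\|^2-|G^x(x)_1|^2+1\big).
\]
Thus $|G^x(x)_1|\le1$, and $|f_x|\le1$ by the Schwarz lemma. The restriction of $G^x$ to the sites $\ge x+1$ solves the same equation as $G^x(x)_2\,G^{x+1}$, so the two agree. The equation at the site $x$ now gives
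\begin{equation}\label{Vx}
G^x(x)=zV_x,\qquad V_x=A_x\binom{wf_{x+1}\tau_x}{1}.
\end{equation}
This proves \eqref{schur} and the bounds on $V_x$. Iteration of \eqref{schur} determines the Taylor coefficients of $f_x$, so these functions are unique.

In the same way, for $x\ge1$ the restriction of $F=\sum_nz^n\psi_n$ to the sites $\ge x$ is $F(x-1)_2\,G^x$. Hence $F(x)=zV_xF(x-1)_2$. Since $F(0)_2=g(w)$, we obtain \eqref{GF}.

The coefficients of $g$ have modulus at most one, and $g(0)=\varphi_2$. If $\varphi_2=0$, let $j\ge1$ be minimal with $c_{-j}\ne0$; it exists almost surely because $\ell>0$. Only one path contributes to $\psi_{2j}(0)_2$, and its weight is not zero.
\end{proof}

Using the principal logarithm, define the holomorphic function
\[
\gamma(w)=\ell+\E\log(1-wc_0f_1(w))\qquad(w\in\D).
\]
Birkhoff's theorem on a countable dense set and Vitali's theorem show that, almost surely and locally uniformly in $\D$,
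\begin{equation}\label{conv}
\frac1y\sum_{x=1}^y\log(1-wc_xf_{x+1})\to\gamma-\ell,\qquad -\frac1y\log|T_y|\to\re\gamma .
\end{equation}
From now on we work on the event where \eqref{conv} holds and $g\not\equiv0$. For $x\le y$, let $D_{x,y}$ be the lower right entry of $M_{x+1}\cdots M_y$.

\begin{lem}\label{lyap}
{\rm(1)} In $\D$ we have $L=\re\gamma$, $0\le L\le\ell+\log2$, and
\begin{equation}\label{DT}
(1-|w|)|D_{x,y}|\le|T_x/T_y|\le2|D_{x,y}|\qquad(0\le x\le y).
\end{equation}

{\rm(2)} The walk obtained by reflecting $\mb{Z}$ and exchanging the two components has the same Lyapunov exponent. For $x<y$, $0<\rho<1$, $j\ge0$ and $i=1,2$,
\begin{equation}\label{cross}
\|U^j(\delta_y\otimes e_i)(x)\|\le C_\rho\,\rho^{-j}\max_{|w|=\rho}|D_{x,y-1}(w)|^{-1},
\end{equation}
where $C_\rho$ does not depend on the coins.

{\rm(3)} For $|w|\le1$,
\begin{equation}\label{thouless}
L(w)=\ell+\int\log|\zeta-w|\,dN(\zeta).
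\end{equation}
\end{lem}

\begin{proof}
(1) Write $\Delta=\det A$, so that $c=-\Delta\ol b$. Then
\[
(s,1)M=d^{-1}\big(w\Delta(s+\ol b),\,1+bs\big).
\]
By induction, the second row of $M_{x+1}\cdots M_y$ is $D_{x,y}\,(s,1)$ with $|s|\le|w|$. By \eqref{schur}, $T_x/T_y=D_{x,y}(1+sf_{y+1})$, which gives \eqref{DT}. The M\"obius map of each $M_x$ sends $\ol\D$ into itself, so all entries of the product are at most $2|D_{x,y}|$ in modulus. Hence $L=\re\gamma\le\ell+\log2$. Since $|\det M_x|=|w|$, we have $L\ge\frac12\log|w|$, and the minimum principle gives $L\ge0$.

(2) The reflection reverses the order of the coins, and exchanges $a$ with $d$ and $b$ with $c$. It thus replaces $M_x$ by $(d_x/a_x)\,\Theta\,{}^t\!M_x\Theta^{-1}$, where $\Theta={\rm diag}(1,-w)$. So it preserves $L$, and also $|D|$ for each block of sites. Now \eqref{cross} follows from \eqref{GF} for the reflected walk, \eqref{DT} and Cauchy's estimate.

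(3) Let $U_y$ be the compression of $U$ to the sites $1,\dots,y$. Apply Gaussian elimination to $1-zU_y$, starting at the site $y$ and taking second components first. The non-trivial pivots are the numbers $1-wc_xf_{x+1}$, computed from \eqref{schur} with $f_{y+1}=0$. Hence $\det(1-zU_y)=d_1\cdots d_yD_{0,y}(w)$. For $|w|<1$ it follows that
\[
L(w)-\ell=-\lim_{y\to\infty}\re\sum_{j\ge1}\frac{w^j}{2j}\,\frac{\E\,{\rm tr}\,U_y^{2j}}y
=-\re\sum_{j\ge1}\frac{w^j}j\int\ol\zeta^{\,j}dN(\zeta),
\]
which is \eqref{thouless}. Both sides of \eqref{thouless} are subharmonic in $\mb{C}$, the left side being a decreasing limit along $y=2^i$. A disc is not thin at its boundary points, so they also agree on the circle.
\end{proof}

In particular, the radial derivative of $L$ in $\D$ satisfies
\begin{equation}\label{radial}
r\partial_rL(w)=\frac12-\frac12\int\frac{1-|w|^2}{|\zeta-w|^2}\,dN(\zeta)\le\frac12 .
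\end{equation}

\section{The rate function and the wall}\label{rateS}

It is convenient to use the parameter $\kappa=(1-\xi)/2\xi\in(0,\infty)$. Put
\[
h_\kappa(w)=L(w)+\kappa\log|w|,\qquad \beta_r(\kappa)=\sup_{\Gamma\subset\D_r}\min_\Gamma h_\kappa,\qquad\beta=\beta_1,
\]
where $\D_r=\{|w|<r\}$, $0<r\le1$, and $\Gamma$ runs over loops. Then $H(\xi)=2\xi\beta(\kappa)$.

The functions $\beta_r$ are non-increasing, and $\beta_r\uparrow\beta$ as $r\uparrow1$. Circles give $\beta_r\ge\inf_\D L+\kappa\log r$, and the minimum principle gives $\beta\le L(0)=\ell$. Small circles show that $\beta(0+)=\ell$. As $L$ is bounded, nearly optimal loops stay away from $0$, locally uniformly in $\kappa$. Hence each $\beta_r$ is locally Lipschitz.

It follows that $H$ is continuous on $[0,1]$, that $H(1)=2\ell$, and that $H$ increases strictly where it is positive. Let $\kappa_*=\liminf_{|w|\uparrow1}L(w)/(1-|w|)$. If $\kappa<\kappa_*$, then $h_\kappa>0$ on circles of radius close to $1$, so $\beta(\kappa)>0$. Conversely, suppose that $h_\kappa>0$ on a loop. Since $\liminf_{|w|\uparrow1}h_\kappa\ge0$, the minimum principle gives $h_\kappa\ge0$ between the loop and the unit circle, so $\kappa\le\kappa_*$. The open set $\{\beta>0\}$ is therefore $(0,\kappa_*)$. This proves \eqref{wall} and the first part of Theorem \ref{general}.

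Let $\Omega_\kappa(t)$ be the component of $\{w\in\D\,;\,h_\kappa(w)<t\}$ containing $0$, and let $\Omega_\kappa=\Omega_\kappa(\beta(\kappa))$. This is the set $\Omega$ of the Introduction. We call $\kappa$ hidden when $\xi$ is. Put $\Phi(w)=we^{\gamma(w)/\kappa}$, so that $|\Phi|=e^{h_\kappa/\kappa}$.

\begin{lem}\label{conf}
We have $\beta_r(\kappa)=\sup\{t\,;\,\ol{\Omega_\kappa(t)}\subset\D_r\}$. For $t\le\beta(\kappa)$, the map $\Phi$ sends $\Omega_\kappa(t)$ conformally onto the disc of radius $e^{t/\kappa}$ about $0$. In particular, for $t<\beta(\kappa)$, the set $\Omega_\kappa\cap\{h_\kappa<t\}$ equals $\Omega_\kappa(t)$, is relatively compact in $\D$, and is bounded by a loop on which $h_\kappa=t$.
\end{lem}

\begin{proof}
If $h_\kappa\ge t$ on a loop $\Gamma\subset\D_r$, then $\Gamma$ winds about each point of $\Omega_\kappa(t)$. This set therefore lies in the convex hull of $\Gamma$.

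Conversely, let $\ol{\Omega_\kappa(t)}\subset\D_r$. Then $\Phi$ maps $\Omega_\kappa(t)$ properly onto the disc of radius $e^{t/\kappa}$. It has a single simple zero, so its degree is one. The preimages of concentric circles are loops, whence $\beta_r\ge t$. The case $t=\beta(\kappa)$ follows from $\Omega_\kappa=\bigcup_{t<\beta(\kappa)}\Omega_\kappa(t)$.
\end{proof}

The critical points of $h_\kappa$, and those of $\Phi$, are the zeros of $\kappa+w\gamma'(w)$. A degenerate one can occur only when $\kappa$ is one of the countably many critical values of $-w\gamma'$.

\begin{lem}\label{contour}
Let $\kappa$ be hidden. Then the set of saddles is finite and non-empty. If they are non-degenerate, there is a loop which passes once through each of them, along the curve of steepest ascent, and on which $h_\kappa>\beta(\kappa)$ at all other points.
\end{lem}

\begin{proof}
Finiteness follows from $\ol{\Omega_\kappa}\subset\D$. At a boundary point of its disc of definition, the cluster set of $(\Phi|_{\Omega_\kappa})^{-1}$ is connected and lies in a discrete fiber of $\Phi$. So this inverse extends continuously, and $\Phi$ maps $\ol{\Omega_\kappa}$ homeomorphically onto the closed disc. If there were no saddle, $\Phi$ would be injective near $\ol{\Omega_\kappa}$. The preimage of a slightly larger circle would then be a loop with $h_\kappa>\beta(\kappa)$, which is impossible.

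Near a non-degenerate saddle there is a conformal coordinate $s$ in which $h_\kappa=\beta(\kappa)+\re s^2$ and $\Phi$ is even. Since $\Phi$ is injective on $\Omega_\kappa$, this set occupies exactly one of the two sectors $\{\re s^2<0\}$. The Jordan curve $\partial\Omega_\kappa$ arrives along one edge of that sector and leaves along the other. These edges border different sectors of $\{\re s^2>0\}$. Between the saddles, $\partial\Omega_\kappa$ is analytic and the outward derivative of $h_\kappa$ is positive. We get the required loop by pushing these arcs slightly outward and turning their ends onto the real $s$-axis.
\end{proof}

The next lemma lets us ignore the parameters that are not hidden. It requires no regularity of $L$ at the unit circle.

\begin{lem}\label{flat}
If an open interval $I\subset(0,\infty)$ contains at most countably many hidden points, then $\beta$ is constant on $I$.
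\end{lem}

\begin{proof}
Fix $r<1$, and suppose that $\kappa$ is not hidden. Then $\Omega_\kappa(t)\not\subset\D_r$ for some $t<\beta(\kappa)$. By Lemma \ref{conf} we can therefore choose $\beta_r(\kappa)<t_1<t_2<\beta(\kappa)$. Let $\kappa'>\kappa$ be so close to $\kappa$ that $h_{\kappa'}>t_1$ on $\partial\Omega_\kappa(t_2)$.

For $\beta_r(\kappa')<t<t_1$, the set $\Omega_{\kappa'}(t)$ lies in $\Omega_\kappa(t_2)$, and by Lemma \ref{conf} its closure contains a point $w$ with $|w|=r$. This point belongs to $\Omega_\kappa\setminus\D_r$, so the same lemma gives $h_\kappa(w)\ge\beta_r(\kappa)$. Hence
\[
t\ge h_{\kappa'}(w)\ge\beta_r(\kappa)+(\kappa'-\kappa)\log r .
\]
Let $t\downarrow\beta_r(\kappa')$. We find that the continuous function $\beta_r(\kappa)-\kappa\log r$ has non-negative right Dini derivatives on $I$ outside a countable set. It is therefore non-decreasing on $I$. Letting $r\uparrow1$ shows that $\beta$ is non-decreasing on $I$, and hence constant.
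\end{proof}

\section{Asymptotics in the hidden region}\label{hiddenS}

We begin with the amplitudes, and then deduce the statements on probabilities.

\begin{proof}[Proof of Theorem $\ref{hidden}$]
Let $\Gamma$ be the loop of Lemma \ref{contour}. By \eqref{GF},
\[
\psi_n(y)=\frac1{2\pi i}\int_\Gamma gV_y\,T_{y-1}w^{-k}\,\frac{dw}w .
\]
Write $T_{y-1}(w)w^{-k}=T_{y-1}(0)e^{-y\phi_n(w)}$. By \eqref{conv}, with local branches of the logarithm, $\phi_n\to\gamma-\ell+\kappa\log w$ uniformly near $\Gamma$. Hurwitz's theorem gives the points $w_{j,n}$. The assertions on $\sigma_{j,n}=-y(w\partial_w)^2\phi_n(w_{j,n})$ and on the critical values follow as well.

On a fixed neighborhood of $w_j$ we have $\phi_n=\phi_n(w_{j,n})+s_n^2$, where the conformal coordinates $s_n$ converge uniformly to the coordinate $s$ used in Lemma \ref{contour}. For a small fixed $\ve$, replace the arc $-\ve\le s\le\ve$ of $\Gamma$ by the arc $-\ve\le s_n\le\ve$ and two segments whose lengths tend to zero. Off these $m$ arcs, $\re\phi_n\ge\beta(\kappa)-\ell+\ve'$ for some $\ve'>0$ and all large $n$, while $\re\phi_n(w_{j,n})\to\beta(\kappa)-\ell$. This part of the contour is thus exponentially negligible. The $j$-th arc contributes
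\[
\frac{T_{y-1}(w_{j,n})w_{j,n}^{-k}}{2\pi i}\int_{-\ve}^\ve e^{-ys_n^2}\,\frac{gV_y}w\frac{dw}{ds_n}\,ds_n .
\]
The factor multiplying the Gaussian is holomorphic in a fixed disc and bounded there uniformly in $n$. So Laplace's method applies with a uniform error. Since $(w^{-1}dw/ds_n)^2=-2y/\sigma_{j,n}$ at $s_n=0$, we obtain \eqref{ampAF}.
\end{proof}

\begin{prop}\label{maxamp}
For every $\kappa>0$, as $y\to\infty$, both
\[
\max_{k\le\kappa y}\|\psi_{y+2k}(y)\|\quad\text{and}\quad\max_{k\le\kappa y}|\psi_{y+2k}(y)_2|
\]
are equal to $e^{-y\beta(\kappa)+o(y)}$.
\end{prop}

\begin{proof}
Apply Cauchy's formula to \eqref{GF} on an arbitrary loop $\Gamma$. By \eqref{conv} and $|w|^{-k}\le|w|^{-\kappa y}$, both maxima are at most $\exp(-y\min_\Gamma h_\kappa+o(y))$. This gives the upper bound.

Call $\kappa$ {\it good} if it is hidden and its saddles are non-degenerate and are not zeros of $g$. Since $\kappa=-w\gamma'(w)$ at a saddle, all but countably many hidden points are good. Let $\kappa$ be good and $k=\lfloor\kappa y\rfloor$. Repeat the preceding proof with $T_y$ in place of $T_{y-1}$ and $gw^l$ in place of $gV_y$. This gives
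\[
\psi_{y+2(k-l)}(y)_2=\sum_{j=1}^mZ_{j,y}\big(g(w_j)w_j^l+o(1)\big)\qquad(0\le l<m),
\]
where $Z_{j,y}$ does not depend on $l$ and $|Z_{j,y}|=e^{-y\beta(\kappa)+o(y)}$. The matrix $(g(w_j)w_j^l)$ is invertible by Vandermonde's formula. Hence one of these $m$ amplitudes has modulus at least a constant times $|Z_{1,y}|$. This proves the lower bound for good $\kappa$.

Now let $\kappa$ be arbitrary. If $(0,\kappa)$ contains good points, let $\kappa_1$ be their supremum. Then $\beta(\kappa_1)=\beta(\kappa)$ by Lemma \ref{flat}, and it suffices to use good points tending to $\kappa_1$. If there are none, the same lemma gives $\beta(\kappa)=\ell$. In that case, if $g$ vanishes to order $k_0\ge0$ at the origin, $\psi_{y+2k_0}(y)_2$ is a non-zero constant times $T_y(0)$, and $|T_y(0)|=e^{-y\ell+o(y)}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{general}$]
Only \eqref{maxAF} remains. Since $\beta$ is continuous and the maxima are monotone in $\kappa$, we may replace $\kappa$ in their ranges by any sequence tending to $\kappa$. Taking $(n-y_n)/2y_n$ gives the first limit, and also the lower bound in the second. If $y\ge\xi n$ and $y+2k\le n$, then $k\le\kappa y$. So each of the $O(n^2)$ non-zero terms of the double sum is at most $e^{-2\xi n\beta(\kappa)+o(n)}$.
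\end{proof}

\begin{proof}[Proof of Corollary $\ref{local}$]
The upper bound follows from \eqref{maxAF}. If $\ol{\Omega_\kappa}\subset\D_r$ with $r<1$, the loops $\partial\Omega_\kappa(t)$ show that
\[
\beta(\kappa')\ge\beta(\kappa)+(\kappa-\kappa')\log(1/r)>\beta(\kappa)\qquad(\kappa'<\kappa).
\]
By Proposition \ref{maxamp}, the maximum in \eqref{maxAF} is then attained at a time $j=n-o(n)$. Since $U^{-1}$ moves the particle by one site, $p_j(y_n)\le\sum_{|x-y_n|\le n-j}p_n(x)$. This gives the lower bound.
\end{proof}

\section{Asymptotics when the Lyapunov exponent vanishes on the spectrum}\label{zeroS}

Here we prove Theorem \ref{ldp} under (Z). The following lemma, which is also needed for (R), says that $\Omega_\kappa$ cannot reach the circle at a point where $N$ is very sparse. We write $B(w,s)$ for the open disc with center $w$ and radius $s$.

\begin{lem}\label{sparse}
Let $|\zeta_0|=1$. Suppose that $N(B(\zeta_0,s))=O(s^K)$ as $s\to0$ for every $K$, and that $\int_{B(\zeta_0,s_0)}\log^2|\zeta-w|\,dN(\zeta)$ is bounded on $\ol\D$ for some $s_0>0$. Then $\zeta_0\notin\ol{\Omega_\kappa}$ for every $\kappa>0$.
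\end{lem}

\begin{proof}
All powers of $|\zeta-\zeta_0|^{-1}$ are $N$-integrable. Write $w=\zeta_0e^{-t+i\theta}$ with $t\ge0$, and put $\ve=t+|\theta|$. In \eqref{thouless}, use Taylor's formula for $\zeta\notin B(\zeta_0,2\ve)$ and the Schwarz inequality on $B(\zeta_0,2\ve)$. This yields
\begin{equation}\label{taylor}
h_\kappa(w)=L(\zeta_0)-(\kappa+\tfrac12)t+\alpha_1\theta+\alpha_2(t^2-\theta^2)+O(\ve^3),
\end{equation}
where $\alpha_1\in\mb{R}$ and $\alpha_2=\frac12\int|\zeta-\zeta_0|^{-2}dN>0$. If $L(\zeta_0)>\beta:=\beta(\kappa)$, we are done.

Suppose that $L(\zeta_0)\le\beta$. For small $s$, let $\Lambda$ be the cross-cut of $\D$ formed by the two sides $\{\theta=\pm s,\ 0<t\le\sqrt s\}$ and the top $\{t=\sqrt s,\ |\theta|\le s\}$. We claim that $\Lambda\cap\{h_\kappa<\beta\}$ is connected, and that $\sup h_\kappa<\beta$ on one of the sides.

This is clear if $L(\zeta_0)<\beta$, so let $L(\zeta_0)=\beta$. By \eqref{taylor}, $h_\kappa<\beta$ on the top. On the part $t\le s^3$ of a side, $h_\kappa-\beta=\pm\alpha_1s-\alpha_2s^2+O(s^3)$. For fixed small $s$ this has a constant sign and is bounded away from zero, and it is negative on at least one side. On the part $t\ge s^3$, the integral in \eqref{radial} is at most
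\[
C\sqrt s\int|\zeta-\zeta_0|^{-2}dN+Cs^{-3}N(B(\zeta_0,4\sqrt s))=o(1),
\]
so $h_\kappa$ decreases in $t$ there. The claim follows.

If $\zeta_0\in\ol{\Omega_\kappa}$, then $\Omega_\kappa$ meets $\Lambda$ and hence contains $\Lambda\cap\{h_\kappa<\beta\}$. Thus, for some $t_0<\beta$, the set $\Omega_\kappa\cap\{h_\kappa<t_0\}$ contains a whole side. This contradicts its relative compactness (Lemma \ref{conf}).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{ldp}$ under {\rm(Z)}]
Let $v<\xi<1$, so that $\beta(\kappa)>0$. By Lemma \ref{sparse}, a point $\zeta_0\in\ol{\Omega_\kappa}$ of the unit circle lies in the support of $N$, and hence $L(\zeta_0)=0$. By upper semicontinuity, $h_\kappa<\beta(\kappa)/2$ on $B(\zeta_0,s)\cap\D$ for some $s>0$. This connected set meets $\Omega_\kappa$, so it lies in $\Omega_\kappa$, contradicting Lemma \ref{conf}. Thus $\xi$ is hidden.

The upper bound in \eqref{tail} follows from \eqref{maxAF}. For the lower bound, apply Corollary \ref{local} at points decreasing to $\max\{\xi,v\}$.
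\end{proof}

\section{Asymptotics for independent coins}\label{iidS}

In this section we assume (R), and put $\lambda=\min_{|w|=1}L(w)>0$.

\subsection{A lemma on subharmonic functions}
In $\D$, the potential on the right of \eqref{thouless} is the Poisson integral of its boundary values. Outside $\D$ it equals $L(1/\ol w)+\log|w|$. Hence $L\ge\lambda$ in $\D$, so that $\beta\ge\lambda$ and $v=0$, and the potential is H\"older continuous on $\mb{C}$ with some exponent $\alpha\in(0,1)$. Comparing its value at $w$ with its mean over $\partial B(w,s)$, we get
\begin{equation}\label{holder}
\int\log^+\frac s{|\zeta-w|}\,dN(\zeta)\le Cs^\alpha\qquad(w\in\mb{C},\ 0<s\le1).
\end{equation}
Thus $N(B(w,s))\le Cs^\alpha$, and $\log|\cdot-w|$ is bounded in each $L^K(N)$, locally uniformly in $w$.

Let $\mathcal S$ be the class of subharmonic functions $u\not\equiv-\infty$ on $\mb{C}$ with $u\le\log^+|w|$. Their Riesz measures have mass at most one. Let $u^s(w)$ be the mean of $u$ over $B(w,s)$. Then $u^s\ge u$, and Jensen's formula and \eqref{holder} give
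\begin{equation}\label{smooth}
\int(u^s-u)\,dN\le Cs^\alpha\qquad(u\in\mathcal S).
\end{equation}

\begin{lem}\label{mass}
For all $\kappa,\delta>0$ there is $\eta>0$ such that $N\{u\ge-\delta\}\ge\eta$ for every $u\in\mathcal S$ with $\sup_{\Omega_\kappa}u\ge-\eta$.
\end{lem}

\begin{proof}
Otherwise there are $u_j\in\mathcal S$ and $w_j\in\Omega_\kappa$ with $u_j(w_j)\to0$ and $N\{u_j\ge-\delta\}\to0$. We use the compactness theorem \cite[Theorem 4.1.9]{Ho}: a sequence of subharmonic functions which is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. So we may assume that $u_j\to u\in\mathcal S$ in $L^1_{\rm loc}$ and $w_j\to w_0\in\ol{\Omega_\kappa}$.

For each $s$, $u_j^s\to u^s$ locally uniformly. Hence $u^s(w_0)\ge0$, and so $u(w_0)=0$. By \eqref{smooth}, we also have $u_j\to u$ in $L^1(N)$. Thus $u\le-\delta$ almost everywhere with respect to $N$. If $|w_0|<1$, the maximum principle and upper semicontinuity give $u=0$ on $\ol\D$, which is absurd. So $|w_0|=1$.

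The function $4s-u$ is superharmonic and non-negative on $B(w_0,4s)$, and equals $4s$ at the center. By Riesz's theorem it is the sum of a non-negative harmonic function and a Green potential. On $B(w_0,s)$ the harmonic part is at most $Cs$ by Harnack's inequality, and the Green function satisfies
\[
G(\zeta,z)\le C\Big(1+\log^+\frac s{|\zeta-z|}\Big)G(w_0,z)\qquad(\zeta\in B(w_0,s)).
\]
By Minkowski's inequality, the norm of $4s-u$ in $L^K(B(w_0,s),N)$ is at most $C_Ks$. Hence $N(B(w_0,s))\le(C_Ks/\delta)^K$ for every $K$. This contradicts Lemma \ref{sparse}.
\end{proof}

\subsection{Proof of Theorem \ref{ldp} under (R)}
We need the lower bound in \eqref{tail}. Fix $\xi\in(0,1)$ and $0<\ve<1-\xi$. Let $y$ be the least integer $\ge\xi n$ with the parity of $n$, and put
\[
k=\frac{n-y}2\le\kappa y,\qquad q=\lfloor\ve n\rfloor,\qquad\delta=\frac{\ve\lambda}4,\qquad B_n=e^{-nH(\xi)/2}.
\]
All estimates containing $o(n)$ hold almost surely. The norm $\|\cdot\|_\infty$ of a polynomial is taken on the unit circle.

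\subsubsection{A formula for the tail}
Let $U_\pm$ be the walks obtained by replacing $A_y$ with $\left(\begin{smallmatrix}0&1\\\pm1&0\end{smallmatrix}\right)$. Put $e=\delta_y\otimes e_2$. Let $\chi_j$ be the projection of $\psi_j$ onto the span of $e$ and the sites $>y$. Then $\chi_0=0$ and
\[
\chi_j=U_\pm\chi_{j-1}+\big(\psi_j(y)_2\mp\psi_{j-1}(y+1)_1\big)e .
\]
It follows that $\chi_n=R_\pm(U_\pm^{-2})^*e$, where
\[
R_\pm(w)=\sum_{j=0}^k\ol{\big(\psi_{y+2j}(y)_2\mp\psi_{y+2j-1}(y+1)_1\big)}\,w^{k-j}.
\]
The seminorm $[f]=\|R_\pm(U_\pm^{-2})^*f\|$ is invariant under $U_\pm$. We have $U_\pm(\delta_{y+1}\otimes e_1)=\pm e$ and, for $x>y$,
\begin{align*}
U_\pm(\delta_{x-1}\otimes e_2)&=b_x\,\delta_x\otimes e_1+d_x\,\delta_x\otimes e_2,\\
U_\pm^{-1}(\delta_x\otimes e_1)&=\ol a_x\,\delta_{x+1}\otimes e_1+\ol b_x\,\delta_{x-1}\otimes e_2 .
\end{align*}
So $\nu_x=\max\{[\delta_x\otimes e_2],[\delta_{x+1}\otimes e_1]\}$ satisfies $\nu_y=[e]$ and $\nu_x\le2\nu_{x-1}/|a_x|$. Let $\mathcal F$ be the set of the $2q$ vectors $\delta_x\otimes e_i$ with $y+2q<x\le y+3q$. By the law of large numbers, for either sign,
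\begin{equation}\label{step1}
P_n([\xi,1])^{1/2}\ge\|\chi_n\|\ge e^{-3\ve n(\ell+\log2)-o(n)}\max_{f\in\mathcal F}\|R_\pm(U_\pm^{-2})^*f\| .
\end{equation}

\subsubsection{The size of the polynomials}
By \eqref{maxAF}, $\|R_\pm\|_\infty\le B_ne^{o(n)}$. By \eqref{GF}, for $t<\beta(\kappa)$,
\[
\sum_{j=0}^k|\psi_{y+2j}(y)_2|^2=\frac1{2\pi i}\int_{\partial\Omega_\kappa(t)}gT_yw^{-k}\,\frac{R_++R_-}2\,\frac{dw}w .
\]
The left side is $B_n^2e^{o(n)}$ by Proposition \ref{maxamp}, and $|T_yw^{-k}|\le e^{-yt+o(n)}$ on the contour. Since $t$ is arbitrary, $\max_\pm\sup_{\Omega_\kappa}|R_\pm|\ge B_ne^{-o(n)}$.

Let $\widetilde R_\pm$ be the corresponding polynomials for the walk $\widetilde U$ in which all coins at the sites $>y+q$ are replaced by the identity. We have $U^j-\widetilde U^j=\sum_{i<j}\widetilde U^{j-1-i}(U-\widetilde U)U^i$, and $(U-\widetilde U)\psi_i$ involves only the values of $\psi_i$ at the sites $\ge y+q$. Moreover $H(\xi+\ve)\ge H(\xi)+2\ve\lambda$, since $\beta$ is non-increasing and at least $\lambda$. Hence \eqref{maxAF} gives
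\begin{equation}\label{step2}
\|R_\pm-\widetilde R_\pm\|_\infty\le B_ne^{-\ve\lambda n+o(n)}.
\end{equation}
Choose the sign for which $\sup_{\Omega_\kappa}|\widetilde R_\pm|$ is larger, and call this polynomial $R$. It depends only on the coins at the sites $\le y+q$, and both $\|R\|_\infty$ and $\sup_{\Omega_\kappa}|R|$ are $B_ne^{o(n)}$. Put
\[
u=\frac1n\log\frac{|R|}{\|R\|_\infty}\in\mathcal S,
\]
with $u=0$ if $R\equiv0$. By Lemma \ref{mass}, almost surely $N\{u\ge-\delta\}\ge\eta$ for all large $n$.

\subsubsection{Use of independence}
Let $U'$ be the walk in which the coins at the sites $\le y+q$ are replaced by independent copies. Let $\mu$ be the average of the spectral measures of $(U')^{-2}$ for the vectors in $\mathcal F$. Then $\mu$ is independent of $u$, and $\E\mu=N$. A diagonal entry of $(U')^{2j}$ depends only on the coins within distance $2|j|$. So the Fourier coefficients satisfy
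\[
\E|\hat\mu(j)-\hat N(j)|^2\le C\min\{1,|j|/q\}.
\]
Take $s=n^{-1/4}$ and $\phi=\min\{1,(2+u^s/\delta)^+\}$. Since $\deg R\le n$, the function $u^s$ has Lipschitz constant at most $1/s$. By Parseval's identity and the Schwarz inequality,
\[
\E\Big|\int\phi\,d(\mu-N)\Big|^2\le\frac C{(\delta s)^2}\sum_{j\ne0}\frac{\min\{1,|j|/q\}}{j^2}=O(n^{-1/2}\log n).
\]
By independence and \eqref{smooth}, $\E\int(u^s-u)\,d\mu=O(n^{-\alpha/4})$. Fix an integer $K>4/\alpha$, and restrict $n$ to the $K$-th powers. These expectations are then summable, so both integrals tend to zero almost surely.

Now $\phi=1$ where $u\ge-\delta$, and $\phi\le(u^s-u)/\delta$ where $u<-3\delta$. Therefore, for large $n$,
\[
\mu\{u\ge-3\delta\}\ge\int\phi\,d\mu-\frac1\delta\int(u^s-u)\,d\mu\ge\frac\eta2 .
\]
This bounds $\int|R|^2d\mu$ from below, and so there is $f\in\mathcal F$ with
\begin{equation}\label{step3}
\|R((U')^{-2})^*f\|\ge B_ne^{-3\delta n-o(n)} .
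\end{equation}

\subsubsection{End of the proof}
The walks $U$, $U'$ and $U_\pm$ have the same coins at the sites $>y+q$. Apply \eqref{cross} to $U'$, and estimate the block between $y+q+2$ and the support of $f$ by \eqref{DT} and \eqref{conv}. As $\rho$ can be taken arbitrarily close to $1$, we get
\[
\max_{j\le n}\|((U')^jf)(y+q+2)\|\le e^{-\ve\lambda n+o(n)}.
\]
Probability enters the sites $\le y+q+1$ only through the site $y+q+2$. So the restriction of $(U')^jf$ to those sites obeys a bound of the same form. By the telescoping identity used for \eqref{step2}, so does $\|(U')^jf-U_\pm^jf\|$ for $j\le n$. The coefficients of $R$ are at most $\|R\|_\infty$, and $3\delta<\ve\lambda$. Thus \eqref{step2} and \eqref{step3} give, for the chosen sign,
\[
\|R_\pm(U_\pm^{-2})^*f\|\ge B_ne^{-3\delta n-o(n)}.
\]
Insert this in \eqref{step1}, and let $\ve\to0$ through the rationals. We obtain the lower bound in \eqref{tail} along the $K$-th powers, almost surely for all rational $\xi$. This statement no longer involves the auxiliary coins.

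For any $n$ there is a $K$-th power $n'=n-o(n)$. For $\xi'>\xi$ and large $n$, the finite speed of the walk gives $P_n([\xi,1])\ge P_{n'}([\xi',1])$. Since $H$ is continuous, \eqref{tail} follows for all $\xi$.

Finally, $H$ is strictly increasing on $[0,1]$. So \eqref{tail} gives $P_n([\xi,\xi'))=e^{-nH(\xi)+o(n)}$ for $0<\xi<\xi'<1$. With the mirror statements and the continuity of $H$, this is the large deviation principle. \hfill$\square$

\section{A non-convex rate function}\label{exS}

\begin{proof}[Proof of Proposition $\ref{nonconvex}$]
If $H$ is convex on $(v,1)$, it is convex on $[0,1]$, and then $\beta(\kappa)=(\kappa+\frac12)H(1/(2\kappa+1))$ is convex. So it suffices to make $\beta$ non-convex.

For small $\theta>0$, choose a $7$-periodic sequence with $|\omega_x|=1$ such that $-\ol\omega_x\omega_{x+1}$ takes the values $-1,-1,-1,e^{i\theta},e^{i\theta},e^{-i\theta},e^{-i\theta}$. This is possible because their product is $(-1)^7$. Put $a_x=d_x=\ve$ and $b_x=-\ol c_x=\sqrt{1-\ve^2}\,\omega_x$. By \eqref{Vx}, $|f_x-b_x|\le\ve^2/(1-|w|)$. Hence, as $\ve\to0$, locally uniformly in $\D$,
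\[
7(L-\ell)\to\log|Q|,\qquad Q(w)=(1+w)^3(1-e^{i\theta}w)^2(1-e^{-i\theta}w)^2 .
\]
Fix $s>0$ and put $7\kappa=K=s/\theta^2$. As $\ve\to0$, the lower limit of $e^{7(\beta(\kappa)-\ell)}$ is at least the minimum of $|Q||w|^K$ on any loop. The upper limit is at most the supremum of $|Q||w|^K$ on any radius. Indeed, each loop meets each radius, and \eqref{radial} controls the part of the radius near the unit circle uniformly in $\ve$.

On the radius $w=-e^{-t}$ we have $|Q|\le16t^3$, and on $w=e^{-t+i\theta}$ we have $|Q|\le8t^2(t^2+4\theta^2)$. The two suprema are therefore at most
\[
432e^{-3}s^{-3}\theta^6\qquad\text{and}\qquad128e^{-2}s^{-2}\theta^6+O(\theta^8).
\]
For the loop, join the left half of $|w|=e^{-3/K}$ to the right half of $|w|=e^{-2/K}$ along the imaginary axis. As $\theta\to0$, the function $|Q||w|^K$ stays bounded below on this loop outside any fixed neighborhood of $\pm1$. On the left half, $|1+w|\ge(3+o(1))/K$. On the right half, the distances from $w$ to $e^{\pm i\theta}$ are at least $(2+o(1))/K$, and their sum is at least $2\sin\theta$. Since $1/K=o(\theta)$, their product is at least $(4+o(1))\theta/K$. So the minimum on the loop matches the smaller of the two upper bounds up to a factor $1+o(1)$.

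Thus, letting first $\ve\to0$ and then $\theta\to0$, both the upper and the lower limits of $7(\beta(s/7\theta^2)-\ell)-6\log\theta$ are equal to
\[
\log\min\{432e^{-3}s^{-3},\ 128e^{-2}s^{-2}\}.
\]
At $s=27/(8e)$ the slope of this function drops from $-2/s$ to $-3/s$. It therefore violates the convexity inequality strictly at some three points. The same is then true of $\beta$ when first $\theta$ and then $\ve$ are chosen small enough.
\end{proof}

\end{document}
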